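# Convergence and breathers for fully nonlinear Yamabe flows on locally conformally flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed locally conformally flat manifold, the Yamabe flow and its $\sigma_k$ analogues are known to converge. The proofs depend on a variational structure. We decide whether convergence persists for a general concave function of the Schouten tensor. The flow always exists for all time, with uniform estimates. If the fundamental group is finite, it converges exponentially to a metric of constant curvature. In general it does not converge: in every dimension $n\ge5$ we give an example with an open set of non-convergent solutions, and with a periodic solution which is not a soliton.

## 1. Introduction

Let $(M,g_0)$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge3$. Hamilton's Yamabe flow is designed to deform $g_0$, within its conformal class, to a metric of constant scalar curvature. Chow [Ch] proved its convergence when $g_0$ is locally conformally flat and has positive Ricci curvature. Ye [Y] removed the assumption on the Ricci curvature. For manifolds which are not locally conformally flat, see Brendle [Br].

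The fully nonlinear theory replaces the scalar curvature by a function of the eigenvalues $\lambda(A_g)$, with respect to $g$, of the Schouten tensor
$$A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big).$$
Write $\sigma_k$ for the $k$-th elementary symmetric function, $\Gamma_1=\{\sigma_1>0\}$, and $\Gamma_n=\{\lambda_i>0\ \forall i\}$. The usual hypotheses on a curvature function $f$ and its domain $\Gamma$ are
$$\Gamma\subset\mathbb R^n\text{ is an open convex symmetric cone},\qquad \Gamma_n\subset\Gamma\subset\Gamma_1,\tag{1}$$
$$f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\tag{2}$$
$$f>0\ \text{ and }\ f_i:=\partial f/\partial\lambda_i>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\partial\Gamma.\tag{3}$$
A metric $g$ is *admissible* if $\lambda(A_g)\in\Gamma$ everywhere. We study the volume preserving flow of admissible metrics
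$$\partial_tg=-2\big(\log f(\lambda(A_g))-r\big)g,\qquad r=\frac1{\operatorname{Vol}(g)}\int_M\log f(\lambda(A_g))\,dv_g.\tag{4}$$

Guan and Wang introduced this flow for $f=\sigma_k^{1/k}$ in [GW1]. They treated $f=(\sigma_k/\sigma_l)^{1/(k-l)}$, with a different normalization of the scale, in [GW2]. For these functions they proved that, on a locally conformally flat manifold, every admissible metric flows to one with $f(\lambda(A_g))$ constant. Modified flows of $\sigma_k$ type, on larger cones, have recently been treated by Ge, Wang and Wei [GWW1, GWW2]. All these results use monotone functionals, which come from the variational character of $\sigma_k$ found by Viaclovsky [V] (see also [BV]).

The stationary problem needs no such structure. Li and Li [LL2] and Guan, Lin and Wang [GLW], extending [LL1], solved $f(\lambda(A_g))=1$ in every admissible locally conformally flat class, for every pair satisfying (1)–(3). To our knowledge, the parabolic counterpart has remained open, even in the conformal class of the standard sphere.

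**Question 1.1.** Let $(f,\Gamma)$ satisfy (1)–(3), and let $g_0$ be admissible and locally conformally flat. Does the flow (4) starting from $g_0$ converge to a metric with $f(\lambda(A_g))$ constant?

We first show that there is never a loss of compactness.

**Theorem 1.1.** *For $n\ge3$, let $(f,\Gamma)$ satisfy (1)–(3), and let $(M^n,g_0)$ be closed, connected, admissible and locally conformally flat. Then (4) has a unique smooth solution $g(t)=e^{-2u(t)}g_0$, $0\le t<\infty$, with $g(0)=g_0$. The eigenvalues $\lambda(A_{g(t)})$ stay in a compact subset of $\Gamma$, and*
$$\sup_{t\ge0}\|u(t)\|_{C^m(M,g_0)}<\infty\qquad\text{for every }m.$$

On the sphere and its quotients, the answer to Question 1.1 is affirmative.

**Theorem 1.2.** *Under the hypotheses of Theorem 1.1, assume that $\pi_1(M)$ is finite. Then $g(t)$ converges, exponentially fast in every $C^m$, to a metric of constant positive sectional curvature.*

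This gives a fully nonlinear form of Chow's theorem.

**Corollary 1.1.** *Under the hypotheses of Theorem 1.1, the conclusion of Theorem 1.2 holds if $Ric_{g_0}>0$. In particular, it holds for every $(M,g_0)$ as in Theorem 1.1 if $(-1,1,\dots,1)\notin\Gamma$.*

**Remark 1.1.** The corollary applies, for example, to the flow by $(\det g^{-1}Ric_g)^{1/n}$. Theorem 1.2 itself assumes no pinching, and no sign condition beyond admissibility. For hypersurfaces, convergence theorems with non-variational speeds are known under convexity assumptions; see [A] and [WWZ].

In general, the answer to Question 1.1 is negative, even if one asks only for convergence along a sequence of times.

**Theorem 1.3.** *There is a closed hyperbolic surface $(N,h)$ with the following property. For $n\ge5$, let $g_*$ be the locally conformally flat product metric on $M=N\times\mathbb S^{n-2}$. Then there is a pair $(f,\Gamma)$ satisfying (1)–(3), with $C^{-1}\le f_i\le C$ in $\Gamma$, such that:*

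*(i) The conformal class of $g_*$ contains a nonempty $C^\infty$-open set of admissible initial metrics for which the solution of (4) satisfies*
$$\inf_{t\ge0}\ \operatorname{osc}_M\log f(\lambda(A_{g(t)}))>0.$$

*(ii) The flow (4) has a time-periodic solution in this conformal class whose metrics $g(t)$ are not all isometric.*

**Remark 1.2.** The solution in (ii) is a breather which is not a soliton. Hence, for general $(f,\Gamma)$, no functional can be strictly monotone along all non-stationary solutions of (4). For the Ricci flow on closed manifolds, such breathers were excluded by Perelman [Pe].

**Remark 1.3.** We do not decide whether convergence can fail in dimensions $3$ and $4$, or when $\pi_1(M)$ is infinite and virtually cyclic.

The proof of Theorem 1.1 follows the scheme of [GW1, GW2]. The gradient estimate is due to Ye [Y], after Schoen [S]. We present it in the moving spheres form of [LL1, LL2]. The second order estimate uses the Codazzi equation for $A_g$ in place of algebraic properties of $\sigma_k$.

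In Theorem 1.2, moving spheres replace the missing functional. The set of balls for which a reflection inequality holds increases with time. The boundary of the limiting set consists of symmetries shared by all limits of the flow, and these symmetries determine the limit. The use of spheres with all centers to identify a solution comes from the elliptic Liouville theorems of [LZ] and [LL2]. Reflection arguments for limit sets of parabolic equations go back to Hess and Poláčik [HP]; see also Chow and Gulliver [CG].

For Theorem 1.3 we arrange that the linearized flow at $g_*$ has a two-dimensional kernel, on which the nonlinear terms induce a rotation. Producing dynamics on such a kernel is a method used for semilinear equations by Poláčik [Po]. Here the equation may depend only on the eigenvalues of $A_g$, so the direction of rotation must come from the geometry of $N$. We obtain it from a necklace of surfaces joined along short geodesics, in a pattern which differs from its reverse.

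Theorems 1.1, 1.2 and 1.3 are proved in Sections 2, 3 and 4. The surface $N$ is constructed in Appendix A, and the pair $(f,\Gamma)$ in Appendix B.

## 2. Proof of Theorem 1.1

Multiplying $f$ by a positive constant does not change (4). In this section and the next we assume $f(1,\dots,1)=1$.

We also regard $f$ as a function of symmetric matrices. It is smooth, concave and elliptic on the convex cone of matrices with eigenvalues in $\Gamma$; see [CNS]. Let $F^{ij}$ denote its first derivatives. Concavity and homogeneity give
$$F^{ij}(A)A_{ij}=f(A),\qquad F^{ij}(A)A'_{ij}\ge f(A')\quad\text{if }\lambda(A),\lambda(A')\in\Gamma.\tag{5}$$

For $g=e^{-2u}g_0$ we have
$$A_g=W_u:=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g_0+A_{g_0},$$
and (4) becomes
$$u_t=\log f(W_u)+2u-r(t).\tag{6}$$
Here derivatives and eigenvalues are taken with respect to $g_0$. Any other conformal background metric may be used in the same way.

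Adding a function $c(t)$ to $u$ replaces $r$ by $r+2c-c'$. Solutions of (4) therefore correspond to solutions of (6) with $r=0$, rescaled to have constant volume. This gives a unique smooth solution on a maximal interval $[0,t_*)$. Below, $C$ and $c$ denote positive constants independent of $t$.

If $u_1,u_2$ solve (6) with the same $r$, we integrate the derivative of $\log f$ along the segment from $W_{u_2}$ to $W_{u_1}$. The difference $w=u_1-u_2$ then satisfies
$$w_t=a^{ij}w_{ij}+b^iw_i+2w,\qquad (a^{ij})>0,\tag{7}$$
with smooth coefficients.

Since $\Gamma\subset\Gamma_1$, the scalar curvature of $g_0$ is positive. We use the following theorem of Schoen and Yau [SY] (see also [CL]). The developing map identifies the universal cover of $M$ with a domain $\Omega\subset\mathbb S^n$, and the conformal factor of the lifted metric with respect to $g_{\mathbb S^n}$ tends to infinity at $\partial\Omega$. The case $\Omega=\mathbb S^n$ is allowed.

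Write the lift of $g(t)$ as $\eta^2g_{\mathbb S^n}$. Then $\eta\to\infty$ at $\partial\Omega$, uniformly on compact time intervals. For a round ball $B$ with $\overline B\subset\Omega$, let $\iota_B$ be the inversion in $\partial B$, and set $\eta_B=|\iota_B'|\,\eta\circ\iota_B$. We say that $B$ is *good at time $t$* if
$$\eta_B(\cdot,t)\le\eta(\cdot,t)\qquad\text{in }\Omega\setminus B.$$

For a given center $p$ we use the coordinate $s=\log\tan(\rho/2)$, where $\rho$ is the distance from $p$. The lifted metric is then
$$\hat\eta^2(ds^2+d\theta^2),\qquad \hat\eta=\eta/\cosh s,\qquad\theta\in\mathbb S^{n-1}.$$
The ball $\{s<s_0\}$ is good exactly when
$$\hat\eta(2s_0-s,\theta)\le\hat\eta(s,\theta)\qquad\text{for all }(s,\theta)\in\Omega,\ s\ge s_0.\tag{8}$$

**Lemma 2.1.** *A ball which is good at some time is good at all later times. For every compact $Q\subset\Omega$ there is $\rho_0>0$ such that all balls with center in $Q$ and radius at most $\rho_0$ are good at time $0$.*

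**Proof.** The function $w=\log\eta-\log\eta_B$ solves an equation of the form (7) in $\Omega\setminus B$. It vanishes on $\partial B$ and tends to $+\infty$ at $\partial\Omega$. The maximum principle for $e^{-3t}w$ gives the first assertion.

At time $0$ we have $\partial_s\log\hat\eta=-\tanh s+O(e^s)$ as $s\to-\infty$, uniformly for $p\in Q$. So $\hat\eta$ is increasing in $s$ for $s\le s_1$, with $s_1$ independent of $p$. Let $s_0<s_1$. Then (8) holds for $s\le s_1$. For $s>s_1$, since $\inf_\Omega\eta>0$,
$$\hat\eta(2s_0-s,\theta)\le Ce^{2s_0-s},\qquad\hat\eta(s,\theta)\ge ce^{-s}.$$
Thus (8) holds once $Ce^{2s_0}\le c$. $\square$

**Lemma 2.2.** $\|u(t)\|_{C^1}\le C$ *on* $[0,t_*)$.

**Proof.** Take a compact set $Q_0\subset\Omega$ which projects onto $M$, and a compact neighborhood $Q\subset\Omega$ of $Q_0$. Let $\rho_0$ be as in Lemma 2.1, and so small that $Q$ contains the $\rho_0$-neighborhood of $Q_0$.

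Differentiating (8) at $s=s_0$ gives $\partial_\rho\log\eta\ge-\cot\rho_0$ on $\partial B(p,\rho_0)$, for all $p\in Q$ and all $t$. Every unit vector at a point of $Q_0$ is the outer normal of such a ball. Hence $|\nabla\log\eta|\le\cot\rho_0$ on $Q_0$, and $|\nabla u|\le C$. Since the volume is preserved, $u(t)$ vanishes somewhere, so $|u|\le C$. $\square$

In the rest of this section, derivatives and norms refer to $g(t)$. Put
$$A=A_g,\quad F=f(\lambda(A)),\quad S=\log F,\quad T=\sum_if_i,\quad L=F^{-1}F^{ij}\nabla_i\nabla_j.$$
Then $u_t=S-r$ and $\partial_tA_{ij}=\nabla_i\nabla_jS$. By (5),
$$(\partial_t-L)S=2(S-r).\tag{9}$$

Local conformal flatness implies that $A_{ij;k}$ is totally symmetric. In an orthonormal eigenframe of $A$, the sectional curvatures are $\lambda_i+\lambda_k$. Commuting derivatives gives $A_{ii;kk}=A_{kk;ii}+\lambda_i^2-\lambda_k^2$. Therefore, regarding $A$ as an endomorphism, we have for each $i$
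$$\big((\partial_t-L)A\big)^i_i=q_i+\frac1F\sum_kf_k(\lambda_k^2-\lambda_i^2)+2(S-r)\lambda_i,\tag{10}$$
where $q_i=D^2(\log f)(\nabla_iA,\nabla_iA)\le0$.

The transformation law from $g$ to $g_0=e^{2u}g$ reads
$$\nabla^2u=A+P,\qquad P=-A_{g_0}+du\otimes du-\tfrac12|\nabla u|^2g.\tag{11}$$

**Lemma 2.3.** $|A|\le C$ *on* $M\times[0,t_*)$.

**Proof.** Let $\lambda_1$ be the largest eigenvalue. Since $\operatorname{tr}A>0$, we have $|A|\le C\lambda_1$. By Lemma 2.2 and (11), $|P|\le C$ and $|\nabla P|\le C(1+\lambda_1)$. Using the Codazzi equation,
$$\partial_t|\nabla u|^2=2\langle\nabla u,\nabla S\rangle+2(S-r)|\nabla u|^2,$$
$$L|\nabla u|^2=2\langle\nabla u,\nabla S\rangle+\frac2FF^{ij}\big(u_{ki}u_{kj}+u_kP_{ki;j}\big).$$
Moreover $2F^{ij}u_{ki}u_{kj}\ge\sum f_i\lambda_i^2-CT$.

Set $Y=\lambda_1+3|\nabla u|^2$. Suppose that the maximum of $e^{-2u}Y$ on $M\times[0,t_1]$, $t_1<t_*$, is attained at a positive time. Extend a unit eigenvector $\xi$ for $\lambda_1$ at that point by radial parallel transport, independently of $t$. Replacing $\lambda_1$ by $A(\xi,\xi)/g(\xi,\xi)$, we may compute as if $\lambda_1$ were smooth. By (10) and the formulas above,
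$$F\big(Y_t-2(S-r)Y-LY\big)\le-T\lambda_1^2-2\sum f_i\lambda_i^2+CT(1+\lambda_1).\tag{12}$$

At the maximum point,
$$Y_t\ge2(S-r)Y,\qquad\nabla^2Y\le Y(2\nabla^2u+4\,du\otimes du).$$
By (5) and (11), $F\,LY\le Y(2F+CT)$. Since $F\le T\lambda_1$, the left side of (12) is at least $-2F\lambda_1-CT(1+\lambda_1)$. Finally,
$$2F\lambda_1=2\lambda_1\sum f_i\lambda_i\le\tfrac12T\lambda_1^2+2\sum f_i\lambda_i^2.$$
Thus $\lambda_1^2\le C(1+\lambda_1)$ at the maximum point, and the lemma follows. $\square$

**Proof of Theorem 1.1.** By Lemma 2.3, $S\le C$, and hence $r\le C$. To bound $S$ from below we use, following [GW2], the function $S-e^{-u}$.

By (5) and Lemma 2.2, $F^{ij}(A_{g_0})_{ij}\ge e^{2u}f(\lambda(A_{g_0}))\ge c$. So (11) gives
$$Le^{-u}=\frac{e^{-u}}F\Big(-F+F^{ij}(A_{g_0})_{ij}+\tfrac12T|\nabla u|^2\Big)\ge e^{-u}(ce^{-S}-1).$$
Together with (9),
$$(\partial_t-L)(S-e^{-u})\ge(2+e^{-u})(S-r)+e^{-u}(ce^{-S}-1).$$
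The right side is positive wherever $S$ is below a fixed constant. The maximum principle yields $S\ge-C$.

By (3), $\lambda(A)$ now stays in a compact subset of $\Gamma$. Thus (6) is uniformly parabolic and concave in $\nabla^2u$, and $u_t$, $r$ and $\|u\|_{C^2}$ are bounded. On any time interval of length at most $2$, we can remove $r$ by adding to $u$ a uniformly bounded function of $t$. Krylov's interior $C^{2,\alpha}$ estimate [K] and the Schauder estimates give uniform bounds for all derivatives. Hence $t_*=\infty$. $\square$

## 3. Proof of Theorem 1.2 and Corollary 1.1

By Kuiper's theorem [Ku], the universal cover of $M$ is conformal to $\mathbb S^n$. The lifted metrics solve (4), so we may assume that $M=\mathbb S^n$ and $g(t)=\eta^2g_{\mathbb S^n}$.

By a *limit metric* we mean a $C^\infty$ limit of $g(t_j)$ with $t_j\to\infty$. By Theorem 1.1, every sequence of times tending to infinity has a subsequence along which such a limit exists.

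Identify the set of round balls with $\mathbb S^n\times(0,\pi)$. Let $\mathcal G$ be the set of balls which are good at some time, and let $\partial\mathcal G$ be its boundary in $\mathbb S^n\times(0,\pi)$.

**Lemma 3.1.** *If $B\in\partial\mathcal G$, then $\iota_B$ is an isometry of every limit metric.*

**Proof.** Let $g(t_j)\to\bar g$. After passing to a subsequence, $g(t_j+t)$ converges smoothly for $-1\le t\le0$ to a solution $\bar\eta^2g_{\mathbb S^n}$ of (4). By Lemma 2.1, every ball in $\mathcal G$ is good for this solution at all these times. By continuity, so is $B$. Thus
$$w=\log\bar\eta-\log\bar\eta_B$$
is a nonnegative solution of an equation (7) in $(\mathbb S^n\setminus B)\times[-1,0]$, and it vanishes on $\partial B$.

Suppose that $w(\cdot,0)\not\equiv0$. Then $w(\cdot,t)\not\equiv0$ for $t$ near $0$. By the strong maximum principle and the Hopf lemma, $w(\cdot,0)$ is positive outside $\overline B$ and has nonzero normal derivative on $\partial B$.

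For any metric and any ball, the corresponding function $w$ vanishes on the boundary of the ball. The two strict inequalities therefore persist under small changes of $B$ and small $C^1$ changes of the metric. So, for a fixed large $j$, all balls near $B$ are good at time $t_j$. This makes $B$ an interior point of $\mathcal G$, a contradiction. $\square$

**Lemma 3.2.** *$g(t)$ converges smoothly to a metric of constant curvature.*

**Proof.** Fix one limit metric $\bar g$. By Hersch's lemma [H], after pulling back the whole flow by one Möbius transformation we may assume
$$\int_{\mathbb S^n}x\,dv_{\bar g}=0.\tag{13}$$

Let $p\in\mathbb S^n$. Small balls centered at $p$ belong to $\mathcal G$ by Lemma 2.1. A good ball contains at most half of the volume. Since $\eta$ is uniformly bounded above and below, balls of radius close to $\pi$ do not belong to $\mathcal G$. Hence some ball $B=\{s<s_0\}$ centered at $p$ lies in $\partial\mathcal G$.

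Since $x\cdot p=-\tanh s$, Lemma 3.1 and (13) give
$$\int_{\mathbb S^n}\big(\tanh s+\tanh(2s_0-s)\big)\,dv_{\bar g}=0.$$
The integrand has the sign of $s_0$. So $s_0=0$, and $B$ is a hemisphere.

As $p$ was arbitrary, all hemispheres belong to $\partial\mathcal G$. By Lemma 3.1, *every* limit metric is invariant under $O(n+1)$, and so is a constant multiple of $g_{\mathbb S^n}$. The volume determines the constant. Thus there is only one limit metric. $\square$

**Proof of Theorem 1.2.** It remains to prove the rate. Let $\mathring A$ be the trace-free part of $A$, with eigenvalues $\mathring\lambda_i=\lambda_i-\bar\lambda$. By Lemma 3.2, we have $\mathring A\to0$, $S-r\to0$ and $T\bar\lambda/F\to1$, uniformly on $M$.

Multiply (10) by $\mathring\lambda_i$ and sum over $i$. Since $\sum\mathring\lambda_i\lambda_i^2=2\bar\lambda|\mathring A|^2+\sum\mathring\lambda_i^3$, we obtain
$$\tfrac12(\partial_t-L)|\mathring A|^2\le-c|\nabla\mathring A|^2+C|\mathring A|\,|\nabla A|^2-(2-o(1))|\mathring A|^2.$$
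The Codazzi equation gives $\operatorname{div}\mathring A=(n-1)\nabla\bar\lambda$, so $|\nabla A|\le C|\nabla\mathring A|$. Hence $(\partial_t-L)|\mathring A|^2\le-2|\mathring A|^2$ for large $t$, and $|\mathring A|\le Ce^{-t}$.

Interpolating with the bounds of Theorem 1.1 gives $|\nabla A|\le Ce^{-t/2}$. Therefore
$$|u_t|\le\operatorname{osc}_MS\le Ce^{-t/2}.$$
So $u$ converges exponentially in $C^0$ and, by interpolation, in every $C^m$. $\square$

**Proof of Corollary 1.1.** The first assertion follows from Myers' theorem. For the second we recall a known algebraic fact (see [GVW] for the $\sigma_k$ cones).

The eigenvalues of the Ricci tensor are $(n-2)\lambda_i+\sigma_1(\lambda)$. Suppose that $\lambda\in\Gamma$ and that the first of these is nonpositive. This means $\lambda_1\le-m$, where $m$ is the mean of $\lambda_2,\dots,\lambda_n$. By symmetry and convexity, $(\lambda_1,m,\dots,m)\in\Gamma$. By (1), $m>0$ and $(-m,m,\dots,m)\in\Gamma$. So if $(-1,1,\dots,1)\notin\Gamma$, every admissible metric has positive Ricci curvature. $\square$

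## 4. Proof of Theorem 1.3

Let $\zeta=e^{\pi i/4}$. The following proposition is proved in Appendix A.

**Proposition 4.1.** *There exist a closed connected hyperbolic surface $(N,h)$, an isometry $\tau$ of $N$, and $\psi\in C^\infty(N,\mathbb C)$ with $\int_N|\psi|^2=1$ and $\psi\circ\tau=\zeta\psi$, such that:*

*(a) the first positive eigenvalue $\nu$ of $-\Delta_N$ is less than $1$, and its eigenspace is $E=\{\operatorname{Re}(z\psi):z\in\mathbb C\}$;*

*(b) the functions $\varphi_\theta=\operatorname{Re}(e^{i\theta}\psi)$ satisfy*
$$I:=\int_0^{2\pi}\!\!\int_N|\nabla^2\varphi_\theta|^4\,\varphi_\theta\,\partial_\theta\varphi_\theta\,dv_h\,d\theta>0.$$

Since $\zeta^2\ne1$, we have $\int_N\psi^2=0$. The orthogonal projection of a real function $v$ onto $E$ is therefore $\operatorname{Re}(z\psi)$, with $z=2\int_Nv\bar\psi$. Set
$$\kappa=2\nu\int_N\varphi_0^2\,|\nabla^2\varphi_0|^4>0,\qquad\omega=\frac{\nu I}\pi>0.$$

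Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ at all values of $|\nabla^2\operatorname{Re}(z\psi)|^2$ with $|z|\le2$. For $y\in\mathbb R^2$ define
$$K(y)=\chi(|y|^2)\,(y_1+y_2)\Big(|y|^4-\frac\kappa\nu\Big)-\Lambda\Big(\sqrt{1+|y|^2}-1\Big).$$
Fix $\Lambda$ so large that $K$ is concave. Then $K(0)=0$, and both $\nabla K$ and $K-y\cdot\nabla K$ are bounded. As $K$ is a smooth function of $y_1+y_2$ and $|y|^2$, it defines a smooth function of symmetric $2\times2$ matrices.

**Lemma 4.1.** *For $|z|\le2$,*
$$X(z):=2\int_NK\big(\nabla^2\operatorname{Re}(z\psi)\big)\,\bar\psi=\big(\kappa(1-|z|^4)-i\omega|z|^4\big)z.$$

**Proof.** Let $\varphi=\operatorname{Re}(z\psi)$. Since $\Delta\varphi=-\nu\varphi$,
$$K(\nabla^2\varphi)=\kappa\varphi-\nu\varphi|\nabla^2\varphi|^4-\Lambda\Big(\sqrt{1+|\nabla^2\varphi|^2}-1\Big).$$
The first term contributes $\kappa z$. The last term contributes nothing, because it is invariant under $\tau^4$ while $\psi\circ\tau^4=-\psi$.

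The middle term is a homogeneous polynomial of degree five in $z,\bar z$. The product of $\bar\psi$ with the coefficient of $z^j\bar z^{5-j}$ is multiplied by $\zeta^{2j-6}$ under $\tau$. Its integral vanishes unless $j=3$. So the middle term contributes $\beta|z|^4z$ for some $\beta\in\mathbb C$.

Take $z=e^{i\theta}$ and use $\overline{e^{i\theta}\psi}=\varphi_\theta+i\partial_\theta\varphi_\theta$. This gives
$$\beta=-2\nu\int_N|\nabla^2\varphi_\theta|^4\varphi_\theta\,(\varphi_\theta+i\partial_\theta\varphi_\theta)\qquad\text{for every }\theta.$$
Taking $\theta=0$ gives $\operatorname{Re}\beta=-\kappa$. Averaging over $\theta$ gives $\operatorname{Im}\beta=-\omega$. $\square$

Let $n\ge5$. The product metric $g_*$ on $M=N\times\mathbb S^{n-2}$ is locally conformally flat, and
$$\lambda(A_{g_*})=\lambda^*:=\big(-\tfrac12,-\tfrac12,\tfrac12,\dots,\tfrac12\big).$$
Put $a=2/\nu$ and $b=2(1+a)/(n-2)$. Since $\nu<1\le n-4$, we have $a>b$. Consider the linear functions
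$$\ell=a(\lambda_1+\lambda_2)+b\sum_{i\ge3}\lambda_i,\qquad m=\frac1{n-2}\sum_{i\ge3}\lambda_i,\qquad s=\frac{2\sigma_1}{n-4}.$$
They satisfy $\ell(\lambda^*)=s(\lambda^*)=1$. For $\delta>0$ define, on $\Gamma_1$,
$$p(\lambda)=\ell+\delta^3s\,K\Big(\frac{\lambda_1+m}{\delta^2s},\frac{\lambda_2+m}{\delta^2s}\Big).\tag{14}$$
The next lemma is proved in Appendix B.

**Lemma 4.2.** *There is a neighborhood $V$ of $\lambda^*$ with the following property. For every small $\delta>0$ there is a pair $(f,\Gamma)$ satisfying (1)–(3), with $b/2\le f_i\le2a$, such that $V\subset\Gamma$ and $f=p$ in $V$.*

We use this pair, and take $g_*$ as the background metric. Constants below are independent of $\delta$. Write
$$g=e^{-2u}g_*,\qquad u=c(t)+\delta^2v,\qquad\int_Mv\,dv_{g_*}=0.$$
Let $\Delta_S$ denote the Laplacian of the factor $\mathbb S^{n-2}$.

**Lemma 4.3.** *For $v$ in a fixed bounded subset of $C^2(M)$ and for small $\delta$, the metric $g$ is admissible. With $c(t)$ determined by the volume, (4) is equivalent to*
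$$v_t=\mathcal Lv+\delta\,\mathcal N_\delta(v)\quad\text{modulo functions of }t,\tag{15}$$
*where*
$$\mathcal L=a\Delta_N+b\Delta_S+2,\qquad\mathcal N_\delta(v)=K\Big(\nabla_N^2v+\frac{\Delta_Sv}{n-2}h\Big)+\delta\,\mathcal R(\delta,x,\nabla v,\nabla^2v),$$
*and $\mathcal R$ is smooth in all its arguments, up to $\delta=0$.*

**Proof.** We have
$$W_u=A_{g_*}+\delta^2\nabla^2v+\delta^4\big(dv\otimes dv-\tfrac12|\nabla v|^2g_*\big).$$
Its eigenvalues, in increasing order, lie in $V$ for small $\delta$.

For $W$ near $A_{g_*}$, the spectral projection $\Pi$ belonging to the two smallest eigenvalues depends smoothly on $W$. Hence so do $\ell$, $m$, $s$ and $Z=\Pi(W+m\,\mathrm{Id})\Pi$. At $A_{g_*}$ we have $Z=0$, and the differentials in a direction $H$ are
$$d\ell=a\operatorname{tr}_NH+b\operatorname{tr}_SH,\qquad dZ=H|_{TN}+\frac{\operatorname{tr}_SH}{n-2}\,h.$$
In particular $Z(W_u)/\delta^2$ is smooth up to $\delta=0$. The factor $K$ in (14) is a smooth function of the trace and the squared norm of $Z/(\delta^2s)$. Taylor's formula gives
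$$\log f(W_u)=\delta^2(a\Delta_Nv+b\Delta_Sv)+\delta^3K\Big(\nabla_N^2v+\frac{\Delta_Sv}{n-2}h\Big)+\delta^4\mathcal R.$$
Substituting in (6) yields (15). $\square$

We have $a\nu=2$ and $b(n-2)>2$, and $n-2$ is the first positive eigenvalue of $-\Delta_S$. Therefore the kernel of $\mathcal L$ is $E$, and $-\mathcal L$ is positive definite on the orthogonal complement of $\mathbb R\oplus E$. On this complement,
$$\|w\|_j^2=\int_Mw\,(-\mathcal L)^jw$$
defines a norm equivalent to that of $H^j$.

Decompose $v=\operatorname{Re}(z\psi)+w$ with $w\perp\mathbb R\oplus E$. Fix an integer $k>n/2+3$, and set
$$\mathcal K=\big\{v:\ \tfrac12\le|z|\le2,\ \ \|w\|_k\le\sqrt\delta\,\big\}.$$
This set is compact in $C^3(M)$, and it is bounded there independently of $\delta\le1$.

**Lemma 4.4.** *For small $\delta$, a smooth solution of (15) which starts in $\mathcal K$ remains in $\mathcal K$ for all $t\ge0$, and*
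$$\frac d{dt}\arg z\le-\frac{\delta\omega}{32}.\tag{16}$$

**Proof.** The flow exists for all time by Theorem 1.1. Consider a time at which $v\in\mathcal K$. Since $\|v\|_{C^2}\le C$, Moser's estimate for compositions gives
$$\|\mathcal N_\delta(v)\|_{H^{k-1}}\le C(1+\|v\|_{H^{k+1}})\le C(1+\|w\|_{k+1}).$$
Hence, for small $\delta$,
$$\frac12\frac d{dt}\|w\|_k^2\le-\|w\|_{k+1}^2+C\delta(1+\|w\|_{k+1})\|w\|_{k+1}\le-c\|w\|_k^2+C\delta^2.$$
This is negative when $\|w\|_k^2=\delta$.

Next, $\|w\|_{C^2}\le C\sqrt\delta$. Projecting (15) onto $E$ gives $z'=\delta\big(X(z)+O(\sqrt\delta)\big)$. By Lemma 4.1,
$$\frac d{dt}\log|z|=\delta\big(\kappa(1-|z|^4)+O(\sqrt\delta)\big),\qquad\frac d{dt}\arg z=\delta\big(-\omega|z|^4+O(\sqrt\delta)\big).$$
The first derivative is positive when $|z|=1/2$ and negative when $|z|=2$. So the solution cannot leave $\mathcal K$. The second formula gives (16). $\square$

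**Proof of Theorem 1.3.** Fix $\delta$ as in Lemma 4.4.

(i) The smooth metrics with $1/2<|z|<2$ and $\|w\|_k<\sqrt\delta$ form a nonempty open subset of the conformal class. Along the flow from any of them, (16) gives $|z'|\ge\delta\omega/64$. Since $v_t$ has mean zero, (6) implies that, for all $t\ge0$,
$$\operatorname{osc}_M\log f(\lambda(A_{g(t)}))=\delta^2\operatorname{osc}_Mv_t\ge c\,\delta^2|z'|\ge c'\delta^3.$$

(ii) Let $\mathcal K_0$ consist of the elements of $\mathcal K$ which are functions on $N$ alone. By uniqueness, the flow preserves its smooth elements. These are dense in $\mathcal K_0$, as one sees by truncating eigenfunction expansions.

The difference of two solutions of (15) satisfies an equation (7), up to a function of $t$. By the maximum principle,
$$\operatorname{osc}_M(v_1-v_2)(t)\le e^{2t}\operatorname{osc}_M(v_1-v_2)(0).$$
The $C^0$ and $C^3$ topologies agree on the compact set $\mathcal K_0$. Thus the flow extends to a continuous semiflow on $\mathcal K_0$. Its orbits are $C^3$ limits of smooth solutions, locally uniformly in $t$, so they satisfy (15) and (16). They are smooth for $t>0$ by the interior estimates used at the end of Section 2.

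The set
$$\Sigma=\{v\in\mathcal K_0:\ z\in[\tfrac12,2]\subset\mathbb R\}$$
is compact and convex. By (16), each $v\in\Sigma$ has a unique time at which $\arg z$ has decreased by $2\pi$, and this time depends continuously on $v$. We obtain a continuous return map from $\Sigma$ to itself. Schauder's theorem provides a fixed point, hence a nonconstant smooth periodic solution of (15). Choosing $c(t)$ to keep the volume fixed, we get a periodic solution $g(t)$ of (4).

An isometry between $g(0)$ and $g(t)$ is a conformal diffeomorphism of $(M,g_*)$. It lifts to $\mathbb H^2\times\mathbb S^{n-2}$, which is conformal to $\mathbb S^n\setminus\mathbb S^1$. By Liouville's theorem, the lift is a Möbius transformation preserving $\mathbb S^1$. Such a transformation is a product of isometries of $\mathbb H^2$ and $\mathbb S^{n-2}$.

The isometry group of $N$ is finite, and $u$ is a function on $N$. So only finitely many of the infinitely many distinct metrics $g(t)$ are isometric to $g(0)$. $\square$

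## 5. Appendix A

We prove Proposition 4.1. The approximation of small eigenvalues of a pinched surface by those of a graph is due to Colbois and Colin de Verdière [CC] and Burger [Bu]. We include the argument, since we also need the Hessians of the eigenfunctions.

For $j\in\mathbb Z/16\mathbb Z$, let
$$(c_j,m_j)=(1,4\pi)\ \text{ for even }j,\qquad(c_j,m_j)=(2,8\pi)\ \text{ for odd }j.$$
Let $P_j$ be a hyperbolic surface with two geodesic boundary components, of lengths $\varepsilon c_{j-1}$ and $\varepsilon c_j$. We take it of genus $1$ for even $j$ and of genus $2$ for odd $j$, so that its area is $m_j$. Its other Fenchel–Nielsen coordinates depend only on the parity of $j$, and not on $\varepsilon$.

Glue $P_j$ to $P_{j+1}$ along the geodesic $\gamma_j$ of length $\varepsilon c_j$, in a way which is $2$-periodic in $j$. The resulting closed surface $N_\varepsilon$ has an isometry $\tau$ of order $8$ taking $P_j$ to $P_{j+2}$. We let $\varepsilon\to0$ along a sequence, and pass to subsequences without comment.

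**Step 1. The discrete problem.** Write $D_j=a_{j+1}-a_j$, and consider
$$c_jD_j-c_{j-1}D_{j-1}=-\mu\,m_ja_j.\tag{17}$$
This eigenvalue problem is self-adjoint for the norm $\sum m_j|a_j|^2$. For vectors with $a_{j+2}=\xi a_j$, where $\xi^8=1$, it becomes
$$(3-\mu m_0)a_0=(1+2\bar\xi)a_1,\qquad(3-\mu m_1)a_1=(1+2\xi)a_0.$$
Thus
$$(3-\mu m_0)(3-\mu m_1)=5+4\operatorname{Re}\xi.$$
The larger root exceeds $3/m_0$. The smaller root lies in $[0,3/m_1)$ and is strictly decreasing in $\operatorname{Re}\xi$. So the eigenvalues of (17) satisfy
$$0=\mu_0<\mu_1=\mu_2<\mu_3,$$
and $\mu_1$ corresponds to $\xi=\zeta,\bar\zeta$.

For $\xi=\zeta$, $\mu=\mu_1$ and $a_0=1$, we have $a_1=(1+2\zeta)/d$, where $d=3-\mu_1m_1>0$. Direct computation gives
$$|a_1|^2=\frac{3-\mu_1m_0}{3-\mu_1m_1}>1,\qquad|D_0|^2-|D_1|^2=\frac{2-\sqrt2}d,\qquad c_j\operatorname{Im}(\bar a_ja_{j+1})=\frac{\sqrt2}d.$$
Consequently, for every nonzero multiple of this vector, $J:=c_j\operatorname{Im}(\bar a_ja_{j+1})$ is positive and independent of $j$, and
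$$G:=\sum_j|D_j|^2\big(|a_{j+1}|^2-|a_j|^2\big)=8\big(|a_1|^2-|a_0|^2\big)\big(|D_0|^2-|D_1|^2\big)>0.\tag{18}$$

**Step 2. Eigenfunctions with eigenvalue $O(\varepsilon)$.** By the collar theorem [Bs], the $\gamma_j$ have disjoint collars with metric
$$d\rho^2+\cosh^2\!\rho\,dy^2,\qquad y\in\mathbb R/\varepsilon c_j\mathbb Z,\qquad|\rho|\le d_j,\qquad\varepsilon c_j\cosh d_j=1.$$
We take $\rho>0$ on the side of $P_{j+1}$. For fixed $R\ge0$, the sets $\{|\rho|<d_j-R\}$ have area at most $Ce^{-R}$. The part of $P_j$ outside these sets converges smoothly to a compact connected part of a surface with two cusps. Put
$$\operatorname{gd}\rho=\int_0^\rho\frac{dt}{\cosh t},\qquad\operatorname{gd}(\pm\infty)=\pm\frac\pi2.$$

Let $\varphi$ be real, with $-\Delta\varphi=\nu\varphi$, $\int\varphi^2=1$ and $\nu=O(\varepsilon)$. Since $\int|\nabla\varphi|^2\to0$, elliptic estimates show that $\varphi$ converges uniformly to a constant $a_j$ on the above part of $P_j$, for every $R$.

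In a collar, the positive function $2d_j^2-\rho^2$ is a supersolution of $\Delta+\nu$, because its Laplacian is at most $-2$ and $\nu d_j^2\to0$. The maximum principle gives $|\varphi|\le C$ on $N_\varepsilon$. Interior estimates on the universal cover then bound all derivatives of $\varphi$. It also follows that $\int_{P_j}\varphi\to m_ja_j$, and that $L^2$ inner products of such eigenfunctions converge to the discrete inner products.

The mean $\varphi_j(\rho)$ of $\varphi$ over the circles of the $j$-th collar solves $(\cosh\rho\,\varphi_j')'=-\nu\cosh\rho\,\varphi_j$. Hence
$$\varphi_j'(\rho)=\frac{\varphi_j'(0)}{\cosh\rho}+O(\varepsilon).$$
Integrating over $[-d_j,d_j]$ and using $\varepsilon d_j\to0$, we get $\varphi_j'(0)\to D_j/\pi$. Since the period in $y$ tends to zero,
$$\varphi\longrightarrow\frac{a_j+a_{j+1}}2+\frac{D_j}\pi\operatorname{gd}\rho\tag{19}$$
with all derivatives, uniformly for bounded $\rho$.

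Integrating the equation over $P_j$ gives
$$\varepsilon c_j\varphi_j'(0)-\varepsilon c_{j-1}\varphi_{j-1}'(0)=-\nu\int_{P_j}\varphi.$$
So $(a_j)$ solves (17), with $\mu=\lim\pi\nu/\varepsilon$.

**Step 3. The first eigenspace.** Let $0=\nu_0<\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $N_\varepsilon$. Given a vector $(a_j)$, consider the continuous function which equals $a_j$ on $P_j$ outside the collars and is affine in $\operatorname{gd}\rho$ inside them. Its squared norm tends to $\sum m_j|a_j|^2$, and its energy is $(\varepsilon/\pi+o(\varepsilon))\sum c_j|D_j|^2$. By the min-max principle,
$$\limsup\pi\nu_i/\varepsilon\le\mu_i\qquad\text{for }i\le3.$$
By Step 2, orthonormal eigenfunctions converge to orthonormal eigenvectors of (17). This gives the reverse inequality, so $\pi\nu_i/\varepsilon\to\mu_i$ for $i\le3$.

In particular $\nu_2<\nu_3$ for small $\varepsilon$, and $\tau$ preserves the plane $E$ spanned by the eigenfunctions of $\nu_1$ and $\nu_2$. The eigenvalues of $\tau$ on $E\otimes\mathbb C$ are eighth roots of unity, and they converge to $\zeta,\bar\zeta$. So they equal $\zeta,\bar\zeta$ for small $\varepsilon$.

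Choose $\psi\in E\otimes\mathbb C$ with $\psi\circ\tau=\zeta\psi$ and $\int|\psi|^2=1$. Since $\Delta$ commutes with $\tau$, both $\psi$ and $\bar\psi$ are eigenfunctions. Thus $\nu_1=\nu_2=:\nu$, and (a) holds. The limit $(a_j)$ of $\psi$ is a nonzero multiple of the vector in Step 1, and (19) holds for $\psi$.

**Step 4. The integral $I$.** Let $\mathcal C_R$ be the union of the sets $\{|\rho|\le R\}$ in the sixteen collars. By (17) and (19),
$$\frac1\varepsilon\int_{N_\varepsilon}|\nabla\psi|^2=\frac\nu\varepsilon\to\frac1\pi\sum c_j|D_j|^2,\qquad\frac1\varepsilon\int_{\mathcal C_R}|\nabla\psi|^2\to\frac{2\operatorname{gd}R}{\pi^2}\sum c_j|D_j|^2.$$
So the energy outside $\mathcal C_R$ is at most $\varepsilon(Ce^{-R}+o(1))$.

Bochner's formula reads
$$\tfrac12\Delta|\nabla\psi|^2=|\nabla^2\psi|^2-(1+\nu)|\nabla\psi|^2.$$
For $R\ge2$, integrate it against a nonnegative cutoff with bounded Laplacian, equal to $0$ on $\mathcal C_{R-1}$ and to $1$ outside $\mathcal C_R$. We find
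$$\int_{N_\varepsilon\setminus\mathcal C_R}|\nabla^2\psi|^2\le\varepsilon\big(Ce^{-R}+o(1)\big).$$
Since $\psi$ and $\nabla^2\psi$ are bounded, the contribution of $N_\varepsilon\setminus\mathcal C_R$ to $I$ obeys a bound of the same form.

In the $j$-th collar, let $\Psi$ denote the right side of (19), and let $\Phi_\theta=\operatorname{Re}(e^{i\theta}\Psi)$. The Hessian of $\operatorname{gd}\rho$ has eigenvalues $\pm q(\rho)$, where $q=\tanh\rho/\cosh\rho$. Hence
$$|\nabla^2\Phi_\theta|^4=\frac{4q^4}{\pi^4}\big(\operatorname{Re}(e^{i\theta}D_j)\big)^4,\qquad\Phi_\theta\,\partial_\theta\Phi_\theta=-\tfrac12\operatorname{Im}(e^{2i\theta}\Psi^2).$$
Integrating in $\theta$,
$$\int_0^{2\pi}|\nabla^2\Phi_\theta|^4\,\Phi_\theta\,\partial_\theta\Phi_\theta\,d\theta=-\frac{2q^4}{\pi^3}|D_j|^2\operatorname{Re}(\Psi\bar D_j)\operatorname{Im}(\Psi\bar D_j).$$
Here
$$\operatorname{Im}(\Psi\bar D_j)=-\frac J{c_j},\qquad\operatorname{Re}(\Psi\bar D_j)=\frac{|a_{j+1}|^2-|a_j|^2}2+\frac{|D_j|^2}\pi\operatorname{gd}\rho.$$

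We integrate over $[-R,R]$ against the area element $\varepsilon c_j\cosh\rho\,d\rho$. The term containing $\operatorname{gd}\rho$ is odd and drops out. Summing over $j$, and letting first $\varepsilon\to0$ and then $R\to\infty$, we obtain
$$\lim_{\varepsilon\to0}\frac I\varepsilon=\frac{JG}{\pi^3}\int_{-\infty}^\infty\frac{\tanh^4\rho}{\cosh^3\rho}\,d\rho.$$
This is positive by (18). So (b) holds for small $\varepsilon$ in our sequence, and Proposition 4.1 is proved. $\square$

## 6. Appendix B

**Proof of Lemma 4.2.** The function $p$ in (14) is smooth and homogeneous of degree one on $\Gamma_1$. It is concave, because $(y,s)\mapsto sK(y/s)$ is concave for $s>0$. With $y$ denoting the argument of $K$ in (14),
$$\nabla p-\nabla\ell=\delta\sum_{j=1}^2K_{y_j}\nabla(\lambda_j+m)+\delta^3(K-y\cdot\nabla K)\nabla s.$$
Thus $|\nabla p-\nabla\ell|\le C\delta$ on $\Gamma_1$. By homogeneity, $|p-\ell|\le C\delta|\lambda|$.

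The function $p$ is symmetric in $\lambda_1,\lambda_2$ and in $\lambda_3,\dots,\lambda_n$. For each two-element set $\alpha\subset\{1,\dots,n\}$, define $p_\alpha$ and $\ell_\alpha$ by letting $\alpha$ play the role of $\{1,2\}$. We take a regularized minimum of the $p_\alpha$, a standard device (see [D, Chapter I]).

Fix $\gamma>0$ with $4\gamma<a-b$ and $2\gamma/(n-4)\le b/4$. Let $\varrho$ be a smooth even probability density supported in $[-\gamma,\gamma]$. On $\Gamma_1$, set
$$f(\lambda)=\int\min_\alpha\big(p_\alpha(\lambda)+\xi_\alpha s(\lambda)\big)\prod_\alpha\varrho(\xi_\alpha)\,d\xi_\alpha.$$
This function is symmetric, concave and homogeneous of degree one. It is smooth, since $f/s$ is a mollification of the minimum function, evaluated at $(p_\alpha/s)_\alpha$. For small $\delta$, all partial derivatives of the functions $p_\alpha+\xi_\alpha s$ lie in $[b/2,2a]$. The same is therefore true of $f$. In particular, $f$ extends continuously to $\overline\Gamma_1$.

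Let $\Gamma=\{\lambda\in\Gamma_1:f(\lambda)>0\}$. This is an open convex symmetric cone. It contains $\Gamma_n$, because $f=\sum f_i\lambda_i$. Concavity and symmetry give
$$f(\lambda)\le\frac{\sigma_1(\lambda)}n\,f(1,\dots,1).$$
So $f\le0$ on $\partial\Gamma_1$, and it follows that $f=0$ on $\partial\Gamma$. Thus (1)–(3) hold.

Finally, $\ell_{\{1,2\}}(\lambda^*)=1$, while $\ell_\alpha(\lambda^*)\ge1+a-b>1+4\gamma$ for every other $\alpha$. Hence there is a neighborhood $V$ of $\lambda^*$, independent of small $\delta$, in which $p>0$ and the minimum is always attained at $\alpha=\{1,2\}$. Since $\varrho$ is even, $f=p$ in $V$. $\square$
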